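\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short existence proof for time-fractional gradient flows]{A short existence proof for time-fractional gradient flows of nonconvex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives an elementary proof of the local and global existence theorems of Akagi and Nakajima for time-fractional evolution equations driven by a difference of subdifferentials in a Hilbert space. The two functionals are replaced by their Moreau--Yosida regularizations with parameters $\lambda^2$ and $\lambda$. The approximate problem is then a Volterra equation with a Lipschitz nonlinearity, its energy is continuous in time, and it inherits the relative bound between the two operators. Local existence and small-data global existence follow from one estimate, obtained by squaring that bound. No existence theory for convex fractional flows, regularization of the kernel or Gronwall-type lemma is needed. The same approximation also yields global existence for large data.
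\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi^1,\varphi^2 : H \to (-\infty,\infty]$ be proper, lower-semicontinuous and convex, where $H$ is a real Hilbert space. Write $D(\varphi^i)$ for the set where $\varphi^i$ is finite and $\partial\varphi^i$ for its subdifferential. Given $u_0$, $f$ and $T \in (0,\infty]$, we study the problem
\begin{equation}\label{ee}
\frac{\d}{\d t}\left[k*(u-u_0)\right](t) + \partial\varphi^1(u(t)) - \partial\varphi^2(u(t)) \ni f(t), \quad 0<t<T,
\end{equation}
where $(k*w)(t) = \int_0^t k(t-s)w(s)\,\d s$. The following hypothesis is in force throughout.
\begin{enumerate}
\item[(K)] There is a kernel $\ell$ with $k*\ell = 1$ on $(0,\infty)$, and both $k$ and $\ell$ are nonnegative, nonincreasing and in $L^1_{\rm loc}([0,\infty))$.
\end{enumerate}
The pair $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $\ell(t)=t^{\alpha-1}/\Gamma(\alpha)$ gives the Caputo derivative of order $\alpha\in(0,1)$.

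For the ordinary time derivative, the convex case $\varphi^2=0$ is covered by Br\'ezis~\cite{Br}, and differences of subdifferentials were treated by Koi and Watanabe~\cite{KW}, Ishii~\cite{Is} and \^Otani~\cite{Ot}. The convex time-fractional problem was solved by Akagi~\cite{A19}; see also Li and Salgado~\cite{LS} for a construction by time discretization and Nakajima~\cite{Na} for time-dependent convex energies. For \eqref{ee} itself, Akagi and Nakajima~\cite{AN} proved a local existence theorem and three global ones, and applied them to $p$-Laplace subdiffusion equations. We know of no other proof of these theorems.

In~\cite{AN} only $\varphi^2$ is regularized, so the approximate problem is still a nonsmooth fractional flow. This has three consequences. First, solving it requires the well-posedness theory of~\cite{A19} and an additional regularity theorem. Second, a chain rule is needed for nonsmooth functionals, and its proof rests on the $m$-accretivity of the nonlocal derivative and on the regularized kernels provided by complete positivity. Third, the energy is not known to be continuous in time, so Gronwall-type lemmas for discontinuous functions have to be developed. For large data, a second approximate problem with an extra first-order derivative is introduced and solved.

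The purpose of the present paper is to prove all four results without these tools. We use the approximation
\begin{equation}\label{ap}
u_\lambda = u_0 + \ell*\left(f - \partial\varphi^1_{\lambda^2}(u_\lambda) + \partial\varphi^2_\lambda(u_\lambda)\right),
\end{equation}
where $\varphi_\mu$ is the Moreau--Yosida regularization of $\varphi$. The contraction principle solves \eqref{ap}, the chain rule is needed only for $C^1$ functionals, and $\varphi^1_{\lambda^2}(u_\lambda(t))$ is continuous in $t$. The apparent obstacle is that $\partial\varphi^2$ is controlled only on $D(\partial\varphi^1)$, which need not contain $u_\lambda(t)$. The two scales remove it. With $\xi_\lambda=\partial\varphi^1_{\lambda^2}(u_\lambda)$, the point $u_\lambda-\lambda^2\xi_\lambda$ does lie in $D(\partial\varphi^1)$. Moving there changes $\partial\varphi^2_\lambda$ by at most $\lambda\|\xi_\lambda\|$, so a relative bound with constant $\nu<1$ survives with constant $\nu+\lambda$.

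Most individual ingredients have precedents. Yosida approximation is classical for Volterra equations (see, e.g.,~\cite{CN}), and so is the continuation argument for first-order flows. Differences of Moreau envelopes are used in optimization~\cite{HU,SS}, also with unequal parameters~\cite{TZ}. From~\cite{AN} we keep the idea of convolving the energy inequality with $\ell$, the compactness argument, and the choice of test function for large data. The sources of the auxiliary inequalities are given where we prove them. Our contribution is the use of \eqref{ap} for this problem and the resulting reduction to Propositions~\ref{P:est} and~\ref{P:conv}. Beyond basic real and functional analysis, we quote only the textbook facts in Proposition~\ref{P:MY}.

\bigskip\noindent
{\bf Plan of the paper.} The theorems are stated in Section~\ref{S:main}. Section~\ref{S:pre} collects preliminary facts. Section~\ref{S:dev} contains the chain rule, the energy estimate and the passage to the limit. It then remains only to confine the approximate solutions to a compact set. This is done for local existence in Section~\ref{S:LE}, for small data in Section~\ref{S:SD} and for large data in Section~\ref{S:GE}.

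\bigskip\noindent
{\bf Notation.} The inner product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The element of least norm in $\partial\varphi(w)$ is $\partial^\circ\varphi(w)$. We put
\begin{gather*}
L(t) := \int_0^t \ell(s)\,\d s, \qquad F_T := \big\|\,\ell*\|f\|^2\big\|_{L^\infty(0,T)},\\
W_R := \{w\in H \colon \varphi^1(w)+\|w\|\le R\}.
\end{gather*}
Constants denoted by $C$ never depend on $t$ or $\lambda$.

\section{Main results}\label{S:main}

We use the notion of solution and the hypotheses of~\cite{AN}.

\begin{definition}[Strong solutions]\label{D:sol}
Let $S\in(0,T]$ be finite. We call $u\in L^2(0,S;H)$ a \emph{strong solution on $[0,S]$} to \eqref{ee} if $k*(u-u_0)$ belongs to $W^{1,2}(0,S;H)$ and vanishes at $0$, and there are $\xi,\eta\in L^2(0,S;H)$ with
\begin{equation}\label{EQ}
\xi\in\partial\varphi^1(u), \quad \eta\in\partial\varphi^2(u), \quad \frac{\d}{\d t}[k*(u-u_0)]+\xi-\eta=f
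\end{equation}
a.e.~in $(0,S)$. Strong solutions on $[0,\infty)$ are defined in the same way, with the spaces $L^2_{\rm loc}([0,\infty);H)$ and $W^{1,2}_{\rm loc}([0,\infty);H)$.
\end{definition}

Local existence requires compactness and a relative bound.
\begin{enumerate}
\item[(A1)] $W_R$ is compact for every $R\in\R$.
\item[(A2)] $D(\partial\varphi^1)\subset D(\partial\varphi^2)$, and for some $\nu_1\in[0,1)$ and some nondecreasing $M_1:\R\to[0,\infty)$,
$$
\|\partial^\circ\varphi^2(w)\| \le \nu_1\|\partial^\circ\varphi^1(w)\| + M_1(\varphi^1(w)+\|w\|) \quad\text{on } D(\partial\varphi^1).
$$
\end{enumerate}
Sublevel sets are closed, so it is equivalent to ask for precompactness in (A1). The principal result is the following form of~\cite[Theorem~2.3]{AN}, with an explicit existence time.

\begin{theorem}[Local existence]\label{T:LE}
Assume {\rm (K), (A1)} and {\rm (A2)}. Let $T<\infty$, $u_0\in D(\varphi^1)$ and $f\in L^2(0,T;H)$ with $F_T<\infty$. Set
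$$
\theta := \frac{1-\nu_1}{2}, \qquad R := \varphi^1(u_0)+\|u_0\|+\frac{F_T}{\theta}+1,
$$
and take $\tau>0$ so small that
\begin{equation}\label{tau}
\left(\frac{M_1(R+1)^2}{\theta}+\frac12\right)L(\tau)<1.
\end{equation}
Then \eqref{ee} has a strong solution $u$ on $[0,T_0]$, where $T_0:=\min\{\tau,T\}$, with
$$
u\in C([0,T_0];H), \quad u(0)=u_0, \quad \varphi^1(u(\cdot))\in L^\infty(0,T_0).
$$
\end{theorem}

Note that \eqref{tau} involves only $\ell$, $\nu_1$, $M_1$, $\|u_0\|$, $\varphi^1(u_0)$ and $F_T$.

For small data the hypotheses are as follows.
\begin{enumerate}
\item[${\rm (A1)}'$] $\{w\in H\colon \varphi^1(w)\le R\}$ is compact for every $R\in\R$.
\item[${\rm (A2)}'$] $\varphi^1\ge0$, $D(\partial\varphi^1)\subset D(\partial\varphi^2)$, and every $w\in D(\partial\varphi^1)$ satisfies
\begin{align*}
m_2(\varphi^1(w)) &\le \|\partial^\circ\varphi^1(w)\|,\\
\|\partial^\circ\varphi^2(w)\| &\le \nu_2\|\partial^\circ\varphi^1(w)\| + M_2(\varphi^1(w)).
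\end{align*}
Here $\nu_2\in[0,1)$ and $m_2,M_2:[0,\infty)\to[0,\infty)$. The function $m_2$ is Borel, locally bounded and positive on some interval $(0,r_0)$, the function $M_2$ is nondecreasing, and $M_2(r)/m_2(r)\to0$ as $r\to0_+$.
\item[${\rm (A2)}'_c$] $\varphi^1\ge0$, $D(\partial\varphi^1)\subset D(\partial\varphi^2)$, and
$$
\|\partial^\circ\varphi^2(w)\| \le M_3(\varphi^1(w))\,\|\partial^\circ\varphi^1(w)\| \quad\text{on } D(\partial\varphi^1),
$$
where $M_3:[0,\infty)\to[0,\infty)$ is nondecreasing and $M_3(r)\to0$ as $r\to0_+$.
\end{enumerate}
In the global statements, $I_T:=[0,T]$ for $T<\infty$ and $I_\infty:=[0,\infty)$. Thus the subscript ``loc'' has no effect when $T$ is finite.

\begin{theorem}[Global existence for small data]\label{T:SD}
Assume {\rm (K)}, ${\rm (A1)}'$ and ${\rm (A2)}'$. There are $\delta_0=\delta_0(\nu_2,m_2,M_2)>0$ and $C_0=C_0(\nu_2)$ with the following property. If $T\in(0,\infty]$, $u_0\in D(\varphi^1)$, $f\in L^2_{\rm loc}(I_T;H)$ and
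$$
E_T := \varphi^1(u_0)+F_T<\delta_0,
$$
then \eqref{ee} has a strong solution $u\in C(I_T;H)$ on $I_T$ with $u(0)=u_0$ and $0\le\varphi^1(u(t))\le C_0E_T$ for all $t\in I_T$.
\end{theorem}

\begin{corollary}[Critical growth]\label{C:SD}
Theorem~{\rm\ref{T:SD}} remains valid with ${\rm (A2)}'_c$ in place of ${\rm (A2)}'$. In this case $\delta_0=\delta_0(M_3)$ and $C_0=1$.
\end{corollary}

For large data one adds a bound on $\varphi^2$ itself.
\begin{enumerate}
\item[(A3)] For some $\nu_3\in[0,1)$, $r\in[0,2)$ and $c_1\ge0$,
$$
\varphi^2(w)\le\nu_3\varphi^1(w)+c_1(\|w\|^r+1) \quad\text{on } D(\varphi^1).
$$
\end{enumerate}

\begin{theorem}[Global existence for large data]\label{T:GE}
Assume {\rm (K)} and {\rm (A1)--(A3)}. Let $T\in(0,\infty]$, $u_0\in D(\varphi^1)$ and $f\in W^{1,1}_{\rm loc}(I_T;H)$. Then \eqref{ee} has a strong solution $u\in C(I_T;H)$ on $I_T$ with $u(0)=u_0$ and $\varphi^1(u(\cdot))\in L^\infty_{\rm loc}(I_T)$.
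\end{theorem}

These three statements are Theorem~2.6, Corollary~2.8 and Theorem~2.9 of~\cite{AN}, except that the last is stated there for $f\in W^{1,2}_{\rm loc}(I_T;H)$.

\section{Preliminaries}\label{S:pre}

\subsection{Subdifferential operators}

For a proper lower-semicontinuous convex functional $\varphi$ on $H$ and $\mu>0$, let
$$
J_\mu := (I+\mu\,\partial\varphi)^{-1}, \qquad \varphi_\mu(w) := \inf_{z\in H}\Big(\varphi(z)+\frac{\|w-z\|^2}{2\mu}\Big).
$$

\begin{proposition}[See {\cite[Chapter II]{Br}}]\label{P:MY}\leavevmode
\begin{enumerate}
\item[\rm(i)] The map $J_\mu:H\to H$ is $1$-Lipschitz, and the infimum is attained at $z=J_\mu w$. In particular, $\varphi(J_\mu w)\le\varphi_\mu(w)\le\varphi(w)$.
\item[\rm(ii)] The functional $\varphi_\mu$ is convex and of class $C^1$. Its gradient $\partial\varphi_\mu=(I-J_\mu)/\mu$ is $(1/\mu)$-Lipschitz.
\item[\rm(iii)] One has $\partial\varphi_\mu(w)\in\partial\varphi(J_\mu w)$ on $H$ and $\|\partial\varphi_\mu(w)\|\le\|\partial^\circ\varphi(w)\|$ on $D(\partial\varphi)$.
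\item[\rm(iv)] Let $S<\infty$. If $w_n\to w$ strongly and $g_n\to g$ weakly in $L^2(0,S;H)$, and $g_n\in\partial\varphi(w_n)$ a.e., then $g\in\partial\varphi(w)$ a.e.
\end{enumerate}
\end{proposition}

\subsection{Monotone kernels}

Let $g\in L^1(0,t)$ be nonnegative and nonincreasing, and let $h\in L^\infty(0,t)$. Hardy's lemma states that
\begin{equation}\label{Hardy}
\int_0^a h\,\d s\ge0 \ \text{ for all } a\in[0,t] \quad\Longrightarrow\quad \int_0^t gh\,\d s\ge0.
\end{equation}
Indeed, $\int_0^t gh\,\d s=\int_0^\infty\int_{\{g>y\}}h\,\d s\,\d y$, and each set $\{g>y\}$ is empty or an interval with left endpoint $0$.

The continuity estimate in the next lemma is essentially~\cite[Lemma~4.3]{AN}.

\begin{lemma}\label{L:conv}
Let $0<S<\infty$ and $v\in L^2(0,S;H)$. Then $\ell*\|v\|^2:[0,S]\to[0,\infty]$ is lower-semicontinuous. If $\ell*\|v\|^2\le N$ a.e., then $\ell*v$ is defined everywhere on $[0,S]$, and for $0\le s\le t\le S$,
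$$
\|(\ell*v)(t)-(\ell*v)(s)\|^2\le4NL(t-s), \qquad \|v\|_{L^2(0,S;H)}^2\le N\|k\|_{L^1(0,S)}.
$$
\end{lemma}

\begin{proof}
Set $\ell=0$ on $(-\infty,0]$. Since $\ell$ has at most countably many discontinuities, Fatou's lemma gives the lower semicontinuity. Hence the bound by $N$ holds everywhere, and $\ell*v$ converges absolutely at every point. By monotonicity, $\kappa(\sigma):=|\ell(t-\sigma)-\ell(s-\sigma)|$ satisfies
$$
\int_0^t\kappa\,\d\sigma=2L(t-s)+L(s)-L(t)\le2L(t-s).
$$
Also $\int_0^t\kappa\|v\|^2\,\d\sigma\le2N$, so the Cauchy--Schwarz inequality gives the first estimate. The second follows from $\int_0^S\|v\|^2\,\d\sigma=(k*\ell*\|v\|^2)(S)$.
\end{proof}

\section{Some devices}\label{S:dev}

\subsection{A chain rule for smooth functionals}

The following is the smooth case of~\cite[Proposition~4.2(ii)]{AN}. Earlier inequalities of this kind appear in~\cite{VZ,Al,LL,A19}. In the smooth case one can approximate the function instead of the kernel.

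\begin{lemma}\label{L:chain}
Let $\psi\in C^1(H)$ be convex with Lipschitz gradient $\partial\psi$. Let $0<S<\infty$, $u_0\in H$, $v\in L^2(0,S;H)$ and $u=u_0+\ell*v$. Then
\begin{equation}\label{chain}
\psi(u)-\psi(u_0)\le\ell*(\partial\psi(u),v) \quad\text{a.e.~in } (0,S).
\end{equation}
\end{lemma}

\begin{proof}
First let $v\in C^1_c((0,S);H)$. Then $u\in C^1([0,S];H)$ and $u'=\ell*v'$, so $k*u'=v$. Fix $t$ and put
$$
h(s):=\big(\partial\psi(u(t)),u'(t-s)\big)-(\psi\circ u)'(t-s).
$$
For $a\in[0,t]$, convexity gives
$$
\int_0^a h\,\d s=\psi(u(t-a))-\psi(u(t))-\big(\partial\psi(u(t)),u(t-a)-u(t)\big)\ge0.
$$
By \eqref{Hardy} we have $\int_0^t kh\,\d s\ge0$, which says that $k*(\psi\circ u)'\le(\partial\psi(u),v)$ at $t$. Convolution with $\ell$ yields \eqref{chain}.

In general, take $v_n\in C^1_c((0,S);H)$ with $v_n\to v$ in $L^2$. Then $u_n:=u_0+\ell*v_n\to u$ and $\partial\psi(u_n)\to\partial\psi(u)$ in $L^2$, so the right-hand sides of \eqref{chain} converge in $L^1$. Along a subsequence, both sides converge a.e.
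\end{proof}

\subsection{Approximate problems}\label{Ss:ap}

From now on, $u_0\in D(\varphi^1)$ and $S$ denotes a finite number in $(0,T]$. We suppose that $f\in L^2(0,S;H)$ and $F_S<\infty$ for every such $S$, and that $D(\partial\varphi^1)\subset D(\partial\varphi^2)$. These conditions hold in all the results of Section~\ref{S:main}.

For $\lambda\in(0,1)$, the functional $\Psi_\lambda:=\varphi^1_{\lambda^2}-\varphi^2_\lambda$ has a $\Lambda$-Lipschitz gradient, where $\Lambda:=\lambda^{-2}+\lambda^{-1}$. By Lemma~\ref{L:conv}, the map
\begin{equation}\label{Picard}
u\mapsto u_0+\ell*(f-\nabla\Psi_\lambda(u))
\end{equation}
sends $C([0,S];H)$ into itself. It is a contraction for the norm $\max_t\e^{-\omega t}\|u(t)\|$ once $\omega$ is so large that
\begin{equation}\label{omega}
\Lambda\int_0^S\e^{-\omega s}\ell(s)\,\d s<1.
\end{equation}
Hence \eqref{ap} has a unique continuous solution $u_\lambda$ on every $[0,S]$, and therefore on $I_T$. It satisfies $u_\lambda(0)=u_0$. We set
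\begin{alignat*}{2}
\xi_\lambda&:=\partial\varphi^1_{\lambda^2}(u_\lambda), &\qquad z_\lambda&:=u_\lambda-\lambda^2\xi_\lambda=(I+\lambda^2\partial\varphi^1)^{-1}u_\lambda,\\
\eta_\lambda&:=\partial\varphi^2_\lambda(u_\lambda), & v_\lambda&:=f-\xi_\lambda+\eta_\lambda.
\end{alignat*}
Then $u_\lambda=u_0+\ell*v_\lambda$, and Proposition~\ref{P:MY} gives
\begin{gather}
\xi_\lambda\in\partial\varphi^1(z_\lambda), \qquad \eta_\lambda\in\partial\varphi^2(u_\lambda-\lambda\eta_\lambda),\label{incl}\\
\varphi^1_{\lambda^2}(u_\lambda)=\varphi^1(z_\lambda)+\frac{\|u_\lambda-z_\lambda\|^2}{2\lambda^2}.\label{env}
\end{gather}

\subsection{Energy estimate and convergence}

In this subsection, let a set $W\subset H$ and constants $\nu\in[0,1)$, $m\ge0$ satisfy
\begin{equation}\label{rel}
\|\partial^\circ\varphi^2(w)\|\le\nu\|\partial^\circ\varphi^1(w)\|+m \quad\text{for } w\in W\cap D(\partial\varphi^1).
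\end{equation}
Fix $\theta\in(0,1-\nu)$ and put
$$
B_S:=\varphi^1(u_0)+\frac{1}{2\theta}\Big(\sqrt{F_S}+m\sqrt{L(S)}\Big)^2.
$$

\begin{proposition}[Energy estimate]\label{P:est}
If $\nu+\lambda\le1-\theta$ and $z_\lambda([0,S])\subset W$, then
\begin{equation}\label{est}
\varphi^1_{\lambda^2}(u_\lambda)+\frac12\,\ell*\|v_\lambda\|^2+\frac\theta2\,\ell*\|\xi_\lambda\|^2\le B_S \quad\text{everywhere on } [0,S].
\end{equation}
\end{proposition}

\begin{proof}
By (ii) and (iii) of Proposition~\ref{P:MY}, followed by \eqref{incl} and \eqref{rel},
$$
\|\eta_\lambda\|\le\|\partial\varphi^2_\lambda(z_\lambda)\|+\frac{\|u_\lambda-z_\lambda\|}{\lambda}
\le\|\partial^\circ\varphi^2(z_\lambda)\|+\lambda\|\xi_\lambda\|\le(1-\theta)\|\xi_\lambda\|+m.
$$
Since $v_\lambda+\xi_\lambda=f+\eta_\lambda$, the convexity of the square gives
$$
\|v_\lambda+\xi_\lambda\|^2\le(1-\theta)\|\xi_\lambda\|^2+\frac{(\|f\|+m)^2}{\theta}.
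$$
Expanding the left-hand side, we get
$$
(\xi_\lambda,v_\lambda)+\frac12\|v_\lambda\|^2+\frac\theta2\|\xi_\lambda\|^2\le\frac{(\|f\|+m)^2}{2\theta}.
$$
Convolve this with $\ell$. On the left, use Lemma~\ref{L:chain} with $\psi=\varphi^1_{\lambda^2}$, noting that $\psi(u_0)\le\varphi^1(u_0)$. On the right, use Minkowski's inequality. This proves \eqref{est} a.e. Its left-hand side is lower-semicontinuous by Lemma~\ref{L:conv}, so it holds everywhere.
\end{proof}

\begin{proposition}[Convergence]\label{P:conv}
Suppose that $W$ is compact and $z_\lambda([0,S])\subset W$ for all small $\lambda$. Then \eqref{ee} has a strong solution $u\in C([0,S];H)$ on $[0,S]$ with $u(0)=u_0$ and
\begin{equation}\label{bd}
-\infty<\inf_W\varphi^1\le\varphi^1(u(t))\le B_S \quad\text{for } t\in[0,S].
\end{equation}
If $T=\infty$ and the hypothesis holds for every $S$, with $W,\nu,m,\theta$ allowed to depend on $S$, then a single strong solution on $[0,\infty)$ has these properties for all $S$.
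\end{proposition}

\begin{proof}
Being lower-semicontinuous, $\varphi^1$ is bounded below on $W$. Hence \eqref{env} and \eqref{est} give, for small $\lambda$,
$$
\lambda^{-2}\|u_\lambda-z_\lambda\|^2+\ell*\|v_\lambda\|^2+\ell*\|\xi_\lambda\|^2\le C \quad\text{on } [0,S].
$$
By Lemma~\ref{L:conv}, the functions $v_\lambda$, $\xi_\lambda$ and $\eta_\lambda=v_\lambda+\xi_\lambda-f$ are bounded in $L^2(0,S;H)$, and the $u_\lambda$ are equicontinuous. So are the $z_\lambda$, because the resolvent is $1$-Lipschitz. By Ascoli's theorem and weak compactness, every sequence $\lambda\to0$ has a subsequence along which
\begin{alignat*}{2}
z_\lambda\to u, \quad u_\lambda&\to u &\quad&\text{in } C([0,S];H),\\
\xi_\lambda\to\xi, \quad \eta_\lambda&\to\eta &&\text{weakly in } L^2(0,S;H).
\end{alignat*}
In particular, $u(0)=u_0$ and $u([0,S])\subset W$. The bound \eqref{bd} follows from $\varphi^1(z_\lambda)\le B_S$ by lower semicontinuity.

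Since $u_\lambda-\lambda\eta_\lambda\to u$ in $L^2(0,S;H)$, \eqref{incl} and Proposition~\ref{P:MY}(iv) yield $\xi\in\partial\varphi^1(u)$ and $\eta\in\partial\varphi^2(u)$ a.e. Convolution with $\ell$ is a bounded linear operator on $L^2(0,S;H)$, so \eqref{ap} passes to the weak limit and gives $u-u_0=\ell*(f-\xi+\eta)$. Therefore, by (K),
$$
[k*(u-u_0)](t)=\int_0^t(f-\xi+\eta)\,\d s.
$$
Thus $u$ satisfies Definition~\ref{D:sol}.

If $T=\infty$, the functions $u_\lambda,\xi_\lambda,\eta_\lambda$ are defined on $[0,\infty)$ and do not depend on $S$. It suffices to take a diagonal subsequence over $S=1,2,\dots$.
\end{proof}

\section{Proof of Theorem \ref{T:LE}}\label{S:LE}

\begin{proof}[Proof of Theorem {\rm\ref{T:LE}}]
Let $\theta$, $R$ and $T_0$ be as in the statement. The set $W:=W_{R+1}$ is compact by (A1). By (A2), it satisfies \eqref{rel} with $\nu=\nu_1$ and $m=M_1(R+1)$. Let $0<\lambda\le\theta$, so that $\nu+\lambda\le1-\theta$, and consider the continuous function
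$$
\phi(t):=\varphi^1_{\lambda^2}(u_\lambda(t))+\|u_\lambda(t)\|.
$$
Since $\phi(0)<R$, there is a largest $S\in(0,T_0]$ such that $\phi\le R$ on $[0,S]$. From \eqref{env} and $\|u_\lambda-z_\lambda\|\le\|u_\lambda-z_\lambda\|^2/(2\lambda^2)+1$, we get
$$
\varphi^1(z_\lambda)+\|z_\lambda\|\le\phi+1.
$$
Hence $z_\lambda([0,S])\subset W$, and Proposition~\ref{P:est} applies. Combining \eqref{est} with
$$
\|u_\lambda\|\le\|u_0\|+\ell*\|v_\lambda\|\le\|u_0\|+\frac12\,\ell*\|v_\lambda\|^2+\frac12L
$$
and then using \eqref{tau}, we obtain
$$
\phi(S)\le\varphi^1(u_0)+\|u_0\|+\frac{F_T}{\theta}+\Big(\frac{m^2}{\theta}+\frac12\Big)L(S)<R.
$$
By continuity and the maximality of $S$, this forces $S=T_0$. So $z_\lambda([0,T_0])\subset W$ for all $\lambda\le\theta$, and Proposition~\ref{P:conv} gives the solution.
\end{proof}

\section{Proofs of Theorem \ref{T:SD} and Corollary \ref{C:SD}}\label{S:SD}

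\begin{proof}[Proof of both statements]
We first find $\delta>0$ such that the compact set $W:=\{\varphi^1\le\delta\}$ satisfies \eqref{rel} with $m=0$.

Under ${\rm (A2)}'$, put $\theta:=(1-\nu_2)/3$ and choose $\delta>0$ with $M_2\le\theta m_2$ on $(0,\delta]$. This inequality also holds at $0$. Indeed, $m_2$ is bounded near $0$, so $M_2(0)\le\lim_{r\to0_+}M_2(r)=0$. Hence we may take $\nu:=\nu_2+\theta$.

Under ${\rm (A2)}'_c$, choose $\delta>0$ with $M_3(\delta)\le1/4$, and take $\nu:=1/4$ and $\theta:=1/2$.

In both cases $\theta<1-\nu$. Set $C_0:=1/(2\theta)\ge1$ and $\delta_0:=\delta/C_0$; in the second case $C_0=1$. If $E_T<\delta_0$, then
$$
B_S=\varphi^1(u_0)+C_0F_S\le C_0E_T<\delta \quad\text{for every } S.
$$
Let $\lambda\le1-\nu-\theta$. The continuous function $\phi:=\varphi^1_{\lambda^2}(u_\lambda)$ satisfies $\varphi^1(z_\lambda)\le\phi$ and $\phi(0)<\delta$. If it reached $\delta$ for the first time at $S$, then $z_\lambda([0,S])\subset W$, and \eqref{est} would give the contradiction $\phi(S)\le B_S<\delta$. Thus $z_\lambda(I_T)\subset W$. Proposition~\ref{P:conv} now gives a solution on $I_T$ with $\varphi^1(u)\le C_0E_T$.
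\end{proof}

\section{Proof of Theorem \ref{T:GE}}\label{S:GE}

As in~\cite[\S7]{AN}, we test the equation with $u_\lambda'$. No further regularization is needed, because $u_\lambda$ is already absolutely continuous. Inequality \eqref{pos} below is a version of~\cite[Proposition~3.5]{A19}, which we derive from \eqref{Hardy}.

\begin{lemma}\label{L:Lyap}
Let $f\in W^{1,1}(0,S;H)$ and $c_f:=\max_{[0,S]}\|f\|+\int_0^S\|f'\|\,\d s$. Then, for $t\in[0,S]$,
$$
\Psi_\lambda(u_\lambda(t))+\frac{\|u_\lambda(t)-u_0\|^2}{2L(S)}\le\Psi_\lambda(u_0)+c_f\max_{[0,S]}\|u_\lambda-u_0\|.
$$
\end{lemma}

\begin{proof}
We omit the subscript $\lambda$. Recall that absolutely continuous curves in a Hilbert space belong to $W^{1,1}$, and that
\begin{equation}\label{der}
(g*w)'=g\,w(0)+g*w' \quad\text{for } g\in L^1(0,S),\ w\in W^{1,1}(0,S;H).
\end{equation}
Let $u^n$ be the iterates of \eqref{Picard} starting from the constant $u_0$. By induction, they belong to $W^{1,1}(0,S;H)$ and satisfy
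$$
\|(u^{n+1})'\|\le\rho_0+\Lambda\,\ell*\|(u^n)'\|, \qquad \rho_0:=\|f(0)-\nabla\Psi(u_0)\|\,\ell+\ell*\|f'\|.
$$
By \eqref{omega}, the map $\rho\mapsto\rho_0+\Lambda\,\ell*\rho$ is a contraction on the nonnegative functions in $L^1((0,S),\e^{-\omega t}\d t)$. Its fixed point $\rho$ dominates every $\|(u^n)'\|$, again by induction. Letting $n\to\infty$ gives $\|u(t)-u(s)\|\le\int_s^t\rho\,\d\sigma$ for $s\le t$. Hence $u$ and $v=f-\nabla\Psi(u)$ belong to $W^{1,1}(0,S;H)$.

Fix $t\in(0,S]$. By \eqref{der},
$$
Q(g):=\int_0^t\big(v,(g*v)'\big)\,\d s-\frac12(g*\|v\|^2)(t)
$$
is a bounded linear functional on $L^1(0,t)$, so $Q(g)=\int_0^tgh\,\d s$ for some $h\in L^\infty(0,t)$. Extend $v$ by zero to negative times. If $g$ is the indicator function of $(0,a)$ with $a\le t$, then $(g*v)'=v-v(\cdot-a)$ and
$$
Q(g)=\frac12\int_0^t\|v(s)-v(s-a)\|^2\,\d s\ge0.
$$
Thus $Q(\ell)\ge0$ by \eqref{Hardy}. Since $u-u_0=\ell*v$, this and the Cauchy--Schwarz inequality give
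\begin{equation}\label{pos}
\int_0^t(v,u')\,\d s\ge\frac12(\ell*\|v\|^2)(t)\ge\frac{\|u(t)-u_0\|^2}{2L(S)}.
\end{equation}
Finally, multiply $\nabla\Psi(u)+v=f$ by $u'$ and integrate:
$$
\Psi(u(t))-\Psi(u_0)+\int_0^t(v,u')\,\d s=(f(t),u(t)-u_0)-\int_0^t(f',u-u_0)\,\d s.
$$
Together with \eqref{pos}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:GE}}]
Fix $S$ and let $\lambda\le1/2$, so that $1/(2\lambda^2)-1/(2\lambda)\ge1$. The definition of the regularization gives
$$
\Psi_\lambda(u_0)\le\varphi^1(u_0)-\varphi^2_1(u_0), \qquad \varphi^2_\lambda(u_\lambda)\le\varphi^2(z_\lambda)+\frac{\|u_\lambda-z_\lambda\|^2}{2\lambda}.
$$
The second inequality, \eqref{env} and (A3) imply
$$
\Psi_\lambda(u_\lambda)\ge(1-\nu_3)\varphi^1(z_\lambda)+\|u_\lambda-z_\lambda\|^2-c_1(\|z_\lambda\|^r+1).
$$
Put $X:=\max_{[0,S]}(\|u_\lambda-z_\lambda\|+\|u_\lambda-u_0\|)$, so that $\|z_\lambda\|\le\|u_0\|+X$. Lemma~\ref{L:Lyap} then yields, on $[0,S]$,
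\begin{equation}\label{ge}
(1-\nu_3)\big(\varphi^1(z_\lambda)+\|z_\lambda\|\big)+\|u_\lambda-z_\lambda\|^2+\frac{\|u_\lambda-u_0\|^2}{2L(S)}\le C(1+X+X^r).
\end{equation}
The functional $\varphi^1+\|\cdot\|$ is bounded below, since it is lower-semicontinuous and positive outside the compact set $W_0$. Evaluating \eqref{ge} at a time where $X$ is attained, we find $X^2\le C(1+X+X^r)$. As $r<2$, it follows that $X\le C$.

Now \eqref{ge} shows that $z_\lambda([0,S])\subset W_R$ for some $R$ independent of $\lambda$. The set $W_R$ is compact and satisfies \eqref{rel} with $\nu=\nu_1$ and $m=M_1(R)$. Since $S$ was arbitrary, Proposition~\ref{P:conv} gives the solution on $I_T$.
\end{proof}

\end{document}
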